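\documentclass{lmcs}
\usepackage{amssymb,stmaryrd,mathpartir}

\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\app}{\mathbin{+\!\!+}}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

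\begin{document}

\title[Normal forms for free comprehension categories]{Normal forms for free comprehension categories with functorial type formers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a comprehension category, type formers are expected to act functorially on morphisms between types. For inductive types this requires new judgemental equations. We prove that free split comprehension categories with dependent products and sums, universes and inductive families, with all parametrized formers acting as strict functors, have unique normal forms. The proof is uniform in the choice of type morphisms, and it solves the word problem in the Jacobs, Lawvere-Ehrhard and full cases. The results remain true when inductive families are also made into strict free monads and their dependent eliminators are required to be natural. Thus a type theory with decidable type checking can validate judgementally the functor and monad laws of all inductive families, including the associativity of addition, of vector concatenation and of path composition.
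\end{abstract}

\maketitle

\section{Introduction}

A comprehension category \cite{Jac93} models a dependent type theory by a fibration of types over contexts, together with an operation of context extension. Its fibres are categories, so the model contains something that the usual syntax lacks, namely morphisms between types. Several recent works \cite{CE24,NWAN26,ALBM26} give these morphisms a judgement of their own and read them as coercions, subject to rules such as
\begin{mathpar}
\inferrule{\Gamma\vdash f:A\to B\\ \Gamma\vdash a:A}{\Gamma\vdash f\cdot a:B}
\and
\inferrule{\Gamma\vdash f:A\to B}{\Gamma\vdash \List(f):\List(A)\to\List(B)}
\end{mathpar}
The second rule is an instance of a general requirement: type formers should be functors. If they do not preserve identities and composition, different ways of inserting a coercion produce different terms \cite{LA08,LLM24}.

For dependent products and sums, the action on terms is functorial because of the $\eta$-rules. For inductive types it is not. An equation like $\List(\id)\cdot l=l$ can be proved by induction, but it does not follow from the computation rules, so it has to be imposed. The resulting syntax is a free comprehension category with functorial type formers. Since typing depends on equality, such a theory can be type checked only if the word problem of this free model is solvable. This is a real constraint. For example, the functor laws would follow from uniqueness of recursion, but that rule makes equality undecidable already for simple types \cite{OS99}.

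In the absence of type formers, Dagnino, Emmenegger and Giusto \cite{DEG26} describe free comprehension categories explicitly. They treat both Jacobs' notion and the Lawvere-Ehrhard notion \cite{Ehr88}, in which terms are the same as type morphisms out of the unit type. They ask how the latter construction interacts with type formers, and they ask for a syntax for it. In the presence of type formers, the word problem has been solved for lists, by Allais, McBride and Boutillier \cite{AMB13} with simple types and by Laurent, Lennon-Bertrand and Maillard \cite{LLM24} with dependent types. Adjedj, Lennon-Bertrand, Benjamin and Maillard \cite{ALBM26} derive the functorial structure of a general class of inductive types, and conjecture that normalization and decidability of type checking hold.

This paper proves normalization and decidability for all inductive families, including infinitely branching and indexed ones, in the presence of a hierarchy of universes and large elimination. We go beyond the functor laws in two directions. First, a morphism of inductive signatures may change the constructors and the indices, and may replace non-recursive constructors by arbitrary terms. Strict functoriality then includes the monad laws of every free monad. Second, dependent eliminators may be required to be natural with respect to all such morphisms. Among the judgemental equations obtained in this way are
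\begin{gather*}
n+0=n,\qquad (u\app v)\app w=u\app(v\app w),\qquad \mathsf{length}(l\app l')=\mathsf{length}(l)+\mathsf{length}(l'),\\
\mathsf{transport}^P(\mathsf{ap}_f\,p)=\mathsf{transport}^{P\circ f}(p).
\end{gather*}
Here $u,v,w$ are length-indexed vectors, and the two sides of the second equation have the same type because addition is strictly associative.

We do not fix in advance what the type morphisms are. They are given by a \emph{specification}, which may declare any definable function to be a type morphism and may identify morphisms that act in the same way. Jacobs, Lawvere-Ehrhard and full comprehension categories are three instances. For every specification, the types and terms of the free model have unique normal forms (Theorem~\ref{thm:nf}). Suppose that coercions between inductive types depend only on the actions of their components, as is automatic when comprehension is faithful. Then equality of types and terms is decidable for every effective specification, and in the three instances so are equality of type morphisms and type checking (Theorem~\ref{thm:dec}). For the plain functor laws of \cite{ALBM26} we do not need this assumption.

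The proof is by gluing. Its main obstacle is that a coercion stuck on a variable has a source that is unrelated to its target, so no induction hypothesis is available for the source. For lists, \cite{AMB13} overcomes this by evaluating a stuck function only on neutral arguments. In a general inductive family the arities are contravariant, they depend on the constructor arguments, and the indices are constrained by equations. We therefore introduce \emph{probes}, which are morphisms from a purely syntactic signature to a computable one. They evaluate in covariant positions and normalize in contravariant ones. Computable morphisms act on probes strictly, and a probe contains enough information to normalize a dependent eliminator that has been pulled back along it.

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and the induction principle that we use. Section~\ref{sec:formers} defines functorial type formers and specifications. Section~\ref{sec:nf} proves the normal form theorem. Section~\ref{sec:word} solves the word problem and compares the free models for different specifications. Section~\ref{sec:concl} discusses related and future work. The induction principle is proved in Appendix~\ref{app}.

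\section{Preliminaries on comprehension categories}\label{sec:prelim}

A \emph{comprehension category} is a fibration $p:\mathcal E\to\cB$ with a functor $\chi:\mathcal E\to\cB^2$ such that $\mathrm{cod}\circ\chi=p$ and $\chi$ sends cartesian arrows to pullbacks. In this paper all comprehension categories are split and have a chosen terminal context, and morphisms between them are strict.

Such a structure can be described as follows \cite{CE24,ALBM26}. For each context $\Gamma$ there is a category of types and \emph{type morphisms} $f:A\to B$. Each type $A$ has a set $\Tm(A)$ of terms, the sections of $\chi A$. Type morphisms act on terms, with $\id\cdot a=a$ and $(g\circ f)\cdot a=g\cdot(f\cdot a)$. All of this is strictly functorial in $\Gamma$. Finally, there are contexts $\Gamma.A$ such that arrows $\Delta\to\Gamma.A$ correspond to pairs of $\sigma:\Delta\to\Gamma$ and a term of $A[\sigma]$. We also assume that each type has a \emph{level} $\ell\in\mathbb N$, stable under substitution, and write $\Ty_\ell$ for the types of level $\ell$.

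We give further structure by rules. The context $\Gamma$ is left implicit, and every operation is understood to commute with substitution. The notation $[x:A]\,X$ stands for data of kind $X$ in the context $\Gamma.A$. We call such data a \emph{binder}, and write $B(a)$ for the result of substituting $a$ for $x$ in a binder $B$. The premises of a rule may be types, terms, type morphisms, binders, and equations between these. The models of a set of rules are the models of an essentially algebraic theory, so there is an initial one, the \emph{free model} $\cF$. Its elements are derivable judgements modulo derivable equality, and its contexts are lists of types \cite{Car86,KX24}.

A \emph{renaming} $\Delta\to\Gamma$ is a well-typed assignment of a variable of $\Delta$ to each variable of $\Gamma$. Contexts of $\cF$ and renamings form a category $\cR$. We reason in the internal language of presheaves on $\cR$, so all constructions are automatically stable under renaming. This language is an extensional type theory with inductive families \cite{Hof97,GH04}. We assume a sequence of Grothendieck universes, the first of which contains $\cF$, and obtain internal universes $\Set_0\subseteq\Set_1\subseteq\cdots$.

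The types, terms, type morphisms and binders of $\cF$ form presheaves on $\cR$, and so do the variables $\Var(A)\subseteq\Tm(A)$. A dependent function on $\Var(A)$ in context $\Gamma$ is the same as a single element in context $\Gamma.A$. In particular, a binder is determined by its values on variables.

\begin{defi}\label{def:pred}
A \emph{predicate} on $\cF$ consists of the following internal data.
\begin{enumerate}
\item For each type $A$, a set of \emph{decorations} of $A$. We write $\B A$ for $A$ together with a decoration, and use bold letters in the same way for all other data.
\item For each $\B A$ of level $\ell$ and each $a\in\Tm(A)$, a set of decorations of $a$, belonging to $\Set_\ell$. For each $\B A$, $\B B$ and $f:A\to B$, a set of decorations of $f$.
\item For each operation, a function sending decorated premises to a decoration of the result. Here a decoration of a binder $B$ over $\B A$ is a function sending each decorated term $\B a$ of $\B A$ to a decoration of $B(a)$, and equational premises must hold between decorated data.
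\end{enumerate}
All the equations of the theory are required to hold between decorated data.
\end{defi}

The following induction principle is standard \cite{Coq19,BKS23}.

\begin{lem}\label{lem:ind}
\hfill
\begin{enumerate}
\item A predicate given for some of the rules interprets every operation, and satisfies every equation, that is derivable from those rules.
\item Suppose given a predicate for all the rules, and a decorated term $\up x$ over $x$ for each $\B A$ and each $x\in\Var(A)$. Then every type, term, type morphism and binder $X$ has a decoration $\ev X$, in such a way that $\ev-$ commutes with all operations, $\ev{B(a)}=\ev B(\ev a)$, and $\ev x=\up x$ at $\ev A$ for $x\in\Var(A)$.
\end{enumerate}
\end{lem}

\section{Functorial type formers}\label{sec:formers}

In this section we define the theories that we study. We begin with the basic type formers, then turn to inductive families, and finally explain how type morphisms are specified.

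\subsection{Basic type formers}

Fix a small category $\cC$ of generators. Each object $\alpha$ of $\cC$ gives an \emph{atomic} type $\alpha$ of level $0$, and each arrow $u:\alpha\to\beta$ gives a type morphism $u$, functorially. There is a type $1$ of level $0$ whose only term is $*$. There are types $\Pi(A,B)$ and $\Sigma(A,B)$, whose level is the larger of the levels of $A$ and $B$, with the usual $\beta$- and $\eta$-rules. For each $\ell$ there is a type $U_\ell$ of level $\ell+1$, with mutually inverse operations $\El:\Tm(U_\ell)\to\Ty_\ell$ and $\code:\Ty_\ell\to\Tm(U_\ell)$.

Products and sums act on type morphisms by the rules
\begin{mathpar}
\inferrule{f:A'\to A\\ g:[x:A']\,B(f\cdot x)\to B'(x)}{\Pi(f,g):\Pi(A,B)\to\Pi(A',B')}
\and
\inferrule{f:A\to A'\\ g:[x:A]\,B(x)\to B'(f\cdot x)}{\Sigma(f,g):\Sigma(A,B)\to\Sigma(A',B')}
\end{mathpar}
subject to the equations
\begin{align*}
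\Pi(f,g)\cdot h&=\lambda x.\,g(x)\cdot h(f\cdot x), &
\Sigma(f,g)\cdot(a,b)&=(f\cdot a,\ g(a)\cdot b),\\
\Pi(\id,\id)&=\id, &
\Pi(f',g')\circ\Pi(f,g)&=\Pi\bigl(f\circ f',\,[x]\,g'(x)\circ g(f'\cdot x)\bigr),\\
\Sigma(\id,\id)&=\id, &
\Sigma(f',g')\circ\Sigma(f,g)&=\Sigma\bigl(f'\circ f,\,[x]\,g'(f\cdot x)\circ g(x)\bigr).
\end{align*}

\subsection{Inductive families}

A \emph{shape} consists of a finite set of \emph{leaves}, a finite set of \emph{nodes}, and a finite set of \emph{arguments} for each node. A morphism of shapes sends each node $c$ of its source to a node $c'$ of its target, and each argument of $c'$ to an argument of $c$. It does nothing on leaves. We fix a subcategory $\cK$ of the category of shapes, and use only shapes and morphisms from $\cK$. The main cases are the whole category, and the discrete category of shapes without leaves.

\begin{defi}
A \emph{signature} $S$ of a given shape consists of
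\begin{itemize}
\item a type $I$ of indices;
\item for each leaf, a type $L$ and a term $r:[x:L]\,\Tm(I)$;
\item for each node, a type $A$ and a term $t:[a:A]\,\Tm(I)$;
\item for each argument of that node, $B:[a:A]\,\Ty$ and $s:[a:A][b:B(a)]\,\Tm(I)$.
\end{itemize}
\end{defi}

\noindent\textbf{Notation.} We write as if there were one leaf, one node and one argument. Formulas involving $L$, $A$ or $B$ are to be read for every leaf, node or argument, and $k,h$ below stand for tuples with one entry per argument. Along a morphism of shapes, the node of the target is the image of the node of the source, and the argument of the source is the image of the argument of the target. The components of $S'$ and $S_0$ are marked accordingly.

\medskip
For a signature $S$ and $i\in\Tm(I)$ there is a type $W_S(i)$, whose level is the largest level in $S$. Put $K(a)=\Pi(b:B(a))\,W_S(s(a,b))$. The constructors are
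\[
\leaf(x):W_S(r(x))\quad\text{for }x:L,\qquad\qquad
\node(a,k):W_S(t(a))\quad\text{for }a:A,\ k:K(a).
\]
A \emph{motive} is a binder $M:[i:I][w:W_S(i)]\,\Ty$ of any level. We write $M(w)$, omitting the index, and put $H(a,k)=\Pi(b:B(a))\,M(k\,b)$. \emph{Methods} $m$ for $M$ are binders
\[
m_L:[x:L]\,\Tm(M(\leaf(x))),\qquad
m_N:[a:A][k:K(a)][h:H(a,k)]\,\Tm(M(\node(a,k))).
\]
The eliminator $\ind(M,m,w):M(w)$ satisfies
\begin{equation}\label{eq:beta}
\begin{aligned}
\ind(M,m,\leaf(x))&=m_L(x),\\
\ind(M,m,\node(a,k))&=m_N\bigl(a,k,\lambda b.\,\ind(M,m,k\,b)\bigr).
\end{aligned}
\end{equation}
This is Dybjer's scheme for an inductive family \cite{Dyb94}, with telescopes packed into $\Sigma$-types. A non-recursive constructor can be declared either as a leaf or as a node without arguments. The choice matters only for the morphisms.

\begin{defi}\label{def:mor}
A \emph{morphism of signatures} $\varphi:S\to S'$ consists of a morphism of shapes and
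\begin{align*}
\varphi_I&:I\to I', & \varphi_B&:[a:A]\,B'(\varphi_A\cdot a)\to B(a),\\
\varphi_A&:A\to A', & \varphi_L&:[x:L]\,\Tm\bigl(W_{S'}(\varphi_I\cdot r(x))\bigr),
\end{align*}
such that the following equations of binders hold:
\begin{equation}\label{eq:index}
\varphi_I\cdot t(a)=t'(\varphi_A\cdot a),\qquad
\varphi_I\cdot s(a,\varphi_B(a)\cdot b')=s'(\varphi_A\cdot a,b').
\end{equation}
\end{defi}

On nodes this is a morphism of indexed containers \cite{AGH15} whose components are type morphisms. On leaves it is a Kleisli arrow. Every such $\varphi$ gives type morphisms
\[
W(\varphi):W_S(i)\to W_{S'}(\varphi_I\cdot i),
\]
and we abbreviate $W(\varphi)\cdot w$ to $\varphi\cdot w$. The identity of $S$ has identity components and $\id_L(x)=\leaf(x)$. The composite $\psi\varphi$ has components
\[
\psi_I\circ\varphi_I,\qquad \psi_A\circ\varphi_A,\qquad
[a]\,\varphi_B(a)\circ\psi_B(\varphi_A\cdot a),\qquad [x]\,\psi\cdot\varphi_L(x).
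\]
Writing $\varphi_*k=\lambda b'.\,\varphi\cdot k(\varphi_B(a)\cdot b')$ for $k:K(a)$, we impose
\begin{gather}
W(\id)=\id,\qquad W(\psi\varphi)=W(\psi)\circ W(\varphi),\tag{W1}\\
\varphi\cdot\leaf(x)=\varphi_L(x),\qquad \varphi\cdot\node(a,k)=\node(\varphi_A\cdot a,\ \varphi_*k).\tag{W2}
\end{gather}
The second equation of (W2) is well typed by \eqref{eq:index}. By (W1) and (W2), signatures and their morphisms form a category.

Two further rules are optional. A motive and methods over $S'$ can be pulled back along $\varphi:S\to S'$:
\begin{gather*}
(\varphi^*M)(w)=M(\varphi\cdot w),\qquad (\varphi^*m)_L(x)=\ind(M,m,\varphi_L(x)),\\
(\varphi^*m)_N(a,k,h)=m_N\bigl(\varphi_A\cdot a,\ \varphi_*k,\ \lambda b'.\,h(\varphi_B(a)\cdot b')\bigr).
\end{gather*}
The first optional rule, \emph{fusion}, says that the eliminator is natural:
\begin{equation}
\ind(M,m,\varphi\cdot w)=\ind(\varphi^*M,\varphi^*m,w).\tag{Fus}
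\end{equation}
For the second, let $\varphi\sim\psi$ mean that $\varphi,\psi:S\to S'$ have the same morphism of shapes, that $\varphi_L=\psi_L$, and that their other components act in the same way on variables. The rule is
\begin{equation}
\varphi\cdot w=\psi\cdot w\quad\text{whenever }\varphi\sim\psi.\tag{Ext}
\end{equation}
It holds automatically when $\chi$ is faithful.

To treat both alternatives together, we use the word \emph{cast} for a $\sim$-class of morphisms of signatures if (Ext) is assumed, and for a morphism of signatures otherwise. In either case casts form a category. For a cast $\theta$, the terms $\theta\cdot w$, $\theta_I\cdot i$, $\theta_A\cdot a$, $\theta_B(a)\cdot b$ and $\theta_L(x)$ are well defined, and hence so are $\theta_*k$, $\theta^*M$ and $\theta^*m$.

\begin{exa}
In the family fibration over sets, $W(\varphi)$ is defined by structural recursion. All the rules above, including (Fus) and (Ext), hold by structural induction.
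\end{exa}

\begin{exa}\label{ex:monad}
Take $I=1$, fix the nodes, and let $T(L)$ be the inductive type with one leaf of type $L$. A morphism that is the identity on nodes is a binder $[x:L]\,\Tm(T(L'))$, and it acts by substitution. Rule (W1) and the first half of (W2) are then the three monad laws for $T$.

With one node having one argument, and $L=A=B=1$, we obtain the natural numbers. Let $\varphi^m$ be the morphism that sends the leaf $0$ to $m$, and put $n+m=\varphi^m\cdot n$. Since $\varphi^0=\id$ and $\varphi^{m'}\varphi^m=\varphi^{m+m'}$, addition is strictly associative and unital.

Taking $A=X$ instead gives $\List(X)$ and concatenation. A type morphism $X\to1$ gives $\mathsf{length}$. The equation for $\mathsf{length}(l\app l')$ in the introduction holds because its two sides come from equal composites of morphisms of signatures.
\end{exa}

\begin{exa}
Vectors over $X$ have the natural numbers as indices, a leaf with $L=1$ and $r=0$, and a node with $A=\mathbb N\times X$, $B=1$, $t(n,x)=\mathsf{suc}(n)$ and $s((n,x),*)=n$. A vector $v$ of length $m$ determines a morphism $\psi^v$ with
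\[
\psi^v_I=W(\varphi^m),\qquad \psi^v_A=\Sigma(W(\varphi^m),\id),\qquad \psi^v_B=\id,\qquad \psi^v_L=v.
\]
Put $u\app v=\psi^v\cdot u$. Then $\psi^w\psi^v=\psi^{v\app w}$, so concatenation is strictly associative.
\end{exa}

\begin{exa}
The identity type $\mathsf{Id}_X(a,-)$ has $I=X$ and a single leaf $\mathsf{refl}$, with $L=1$ and $r=a$. A morphism $\mathsf{Id}_X(a,-)\to\mathsf{Id}_Y(b,-)$ is a type morphism $f:X\to Y$ with a path $q$ from $b$ to $f\cdot a$. Its action is $\mathsf{ap}_f$ when $q=\mathsf{refl}$, and composition with $q$ when $f=\id$. By (W1), path composition is strictly associative and unital, and $\mathsf{ap}$ is strictly functorial. By (Fus), transport respects both.
\end{exa}

\subsection{Specifications of type morphisms}

\begin{defi}\label{def:spec}
A \emph{specification} is a well-ordered family of rules, called declarations. Each has an arbitrary list of premises $\xi$, is well formed using the earlier rules, and has one of two forms:
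\begin{itemize}
\item[(G)] a new operation $g(\xi):A\to B$, with an equation $g(\xi)\cdot x=e(x)$, where $A$, $B$ and the term $e$ are built from $\xi$ using the earlier rules;
\item[(E)] an equation $f=f'$ between type morphisms, such that $f\cdot x=f'\cdot x$ is derivable from $\xi$ using the earlier rules.
\end{itemize}
\end{defi}

By the $\beta$- and $\eta$-rules, the operations $\Pi(f,g)$ and $\Sigma(f,g)$ and their functor laws are declarations of these forms. We regard them as preceding every specification.

\begin{exa}[Jacobs]
The empty specification $\mathsf J$ has only the type morphisms generated by $\cC$ and by the type formers.
\end{exa}

\begin{exa}[Lawvere-Ehrhard]
The specification $\mathsf{LE}$ declares $\const(b):A\to B$ for each $b\in\Tm(B)$, with $\const(b)\cdot x=b$ and
\[
\const(b)\circ f=\const(b),\qquad g\circ\const(b)=\const(g\cdot b),\qquad \id_1=\const(*).
\]
Every $f:A\to1$ then equals $\const(*)\circ f=\const(*)$, and every $f:1\to A$ equals $f\circ\const(*)=\const(f\cdot *)$. So $1$ is a fibred terminal object, and $f\mapsto f\cdot *$ is a natural bijection from morphisms $1\to A$ to terms of $A$. This is the characterization of Lawvere-Ehrhard comprehension categories in \cite[Section~3.1]{DEG26}. Conversely, such a bijection determines $\const(b)$ as a composite $A\to1\to B$.
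\end{exa}

\begin{exa}[Full]
The specification $\mathsf{Full}$ declares $\mathsf{fun}(e):A\to B$ for each $e:[x:A]\,\Tm(B)$, with $\mathsf{fun}(e)\cdot x=e(x)$ and $f=\mathsf{fun}([x]\,f\cdot x)$. It says that $\chi$ is full and faithful.
\end{exa}

From now on we fix $\cC$, $\cK$, a choice of optional rules and a specification, and $\cF$ is the resulting free model.

\section{Normal forms in the free comprehension category}\label{sec:nf}

We first define normal forms. We then build a predicate on $\cF$, treating the basic formers, the inductive families and their eliminators in turn. The normal form theorem follows by Lemma~\ref{lem:ind}.

\subsection{Normal forms}

We define simultaneously, as inductive families in $\Set_0$, the sets $\Nf(A)$ of normal forms of a type, $\Nf(a)$ of normal forms of a term, and $\Ne(a)$ of neutral forms of a term. Each constructor records the types, terms and casts that it mentions.

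A normal form of a binder $B$ gives a normal form of $B(x)$ for each variable $x$. A normal form of a signature, or of a pair $(M,m)$, consists of normal forms of its components. A normal form of a cast $\theta$ consists of normal forms of the four binders
\[
[i]\,\theta_I\cdot i,\qquad [a]\,\theta_A\cdot a,\qquad [a][b]\,\theta_B(a)\cdot b,\qquad [x]\,\theta_L(x).
\]

\begin{defi}
The normal forms of types are:
\begin{itemize}
\item $1$, $U_\ell$ and $\alpha$, each a normal form of itself;
\item $\Pi(N,N')$ and $\Sigma(N,N')$, where $N,N'$ are normal forms of $A,B$;
\item $W(\sigma,N)\in\Nf(W_S(i))$, where $\sigma,N$ are normal forms of $S,i$;
\item $\El(n)\in\Nf(\El(X))$, where $n\in\Ne(X)$.
\end{itemize}
The normal forms of terms are:
\begin{itemize}
\item $*$ at $1$; $\lambda N\in\Nf(h)$, where $N$ is a normal form of $[x]\,h\,x$; and $(N,N')\in\Nf(z)$, where $N,N'$ are normal forms of $\fst\,z,\snd\,z$;
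\item $\code(N)\in\Nf(X)$, where $N\in\Nf(\El(X))$;
\item $\mathsf{ne}(n,n')\in\Nf(a)$ for $a:\El(X)$, where $n\in\Ne(X)$ and $n'\in\Ne(a)$;
\item $u\cdot n\in\Nf(u\cdot a)$, where $u$ is an arrow of $\cC$ and $n\in\Ne(a)$;
\item $\leaf(N)$ and $\node(N,N')$, built from normal forms of the constructor arguments;
\item $\Phi\cdot n\in\Nf(\theta\cdot w)$, where $\Phi$ is a normal form of a cast $\theta$ and $n\in\Ne(w)$.
\end{itemize}
The neutral forms are the variables, applications $n\,N$, projections $\fst\,n$ and $\snd\,n$, and
\begin{itemize}
\item with (Fus): $\ind(\mu,n)\in\Ne(\ind(M,m,w))$, where $\mu$ is a normal form of $(M,m)$ and $n\in\Ne(w)$;
\item without (Fus): $\ind(\sigma,\mu,\Phi\cdot n)\in\Ne(\ind(M,m,\theta\cdot w))$, where $\sigma,\mu,\Phi$ are normal forms of $S$, $(M,m)$ and $\theta:S_0\to S$, and $n\in\Ne(w)$.
\end{itemize}
\end{defi}

Externally, normal forms are finite trees. A variable of an inductive type is not itself normal: it is expanded by the identity cast. For instance, the normal form of a numerical variable $n$ represents $n+0$.

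\subsection{Computable types}

A decoration of a type $A$ of level $\ell$ is a quadruple consisting of
\begin{itemize}
\item a family $P_{\B A}:\Tm(A)\to\Set_\ell$, whose elements are the decorations of terms;
\item a normal form $\dn\B A\in\Nf(A)$;
\item maps $\up:\Ne(a)\to P_{\B A}(a)$ and $\dn:P_{\B A}(a)\to\Nf(a)$, for all $a$.
\end{itemize}
A decoration of $f:A\to B$ is a family of functions $P_{\B A}(a)\to P_{\B B}(f\cdot a)$. Identities, composition and the action on terms are those of functions. For this predicate we say \emph{computable} instead of decorated.

A computable binder $\B B$ has the normal form $\dn\B B$ given by $x\mapsto\dn\B B(\up x)$. In the same way we obtain normal forms $\dn\B S$ and $\dn(\B M,\B m)$. The normal form of each type constructed below is assembled from those of its components.

The basic formers are treated as in \cite{Coq19}.
\begin{itemize}
\item For $1$, every set $P(a)$ is a singleton.
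\item For $\Pi(\B A,\B B)$, a decoration of $h$ sends each $\B a$ to an element of $P_{\B B(\B a)}(h\,a)$. We put $(\up n)(\B a)=\up(n\,\dn\B a)$ and $\dn\B h=\lambda(x\mapsto\dn\B h(\up x))$.
\item For $\Sigma(\B A,\B B)$, a decoration of $z$ is a pair $(\B a,\B b)$ over $(\fst\,z,\snd\,z)$, with $\B b$ a computable term of $\B B(\B a)$. We put $\up n=(\up\fst\,n,\up\snd\,n)$ and $\dn(\B a,\B b)=(\dn\B a,\dn\B b)$.
\item For $U_\ell$, a decoration of $X$ is a decoration $\B A$ of $\El(X)$, and $\dn\B X=\code(\dn\B A)$. For $n\in\Ne(X)$, the decoration $\up n$ has family $\Ne$, normal form $\El(n)$, and maps $\up=\id$ and $\dn=\mathsf{ne}(n,-)$.
\item For an atomic type $\alpha$, a decoration of $a$ is a pair $(u,n)$ with $u:\beta\to\alpha$, $n\in\Ne(a_0)$ and $a=u\cdot a_0$. We put $\up n=(\id,n)$ and $\dn(u,n)=u\cdot n$. Arrows of $\cC$ act by composition with $u$.
\end{itemize}
Abstraction, application, pairing and projections are those of the internal language, and $\El$ and $\code$ leave decorations unchanged. Hence all the equations for these term formers hold.

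\subsection{Computable inductive families}

Let $\B S$ be a computable signature.

\begin{defi}\label{def:value}
We define \emph{values} and \emph{probes} simultaneously. A value lies \emph{over} a term of some $W_S(i)$ and \emph{at} a computable index $\B i$ over $i$. The values are:
\begin{itemize}
\item $\leaf(\B x)$, over $\leaf(x)$ at $\B r(\B x)$;
\item $\node(\B a,\B k)$, over $\node(a,k)$ at $\B t(\B a)$, where $\B k$ consists of $k\in\Tm(K(a))$ and, for each computable $\B b$ of $\B B(\B a)$, a value $\B k(\B b)$ over $k\,b$ at $\B s(\B a,\B b)$;
\item $\langle\B\theta,n\rangle_{\B i}$, over $\theta\cdot w$ at $\B i$, where $\B\theta:S_0\rightsquigarrow\B S$ is a probe, $n\in\Ne(w)$ for some $w:W_{S_0}(i_0)$, and $\B i$ is any computable index over $\theta_I\cdot i_0$.
\end{itemize}
A probe $\B\theta:S_0\rightsquigarrow\B S$ consists of a signature $S_0$ without any decoration, a cast $\theta:S_0\to S$, and the following data for all \emph{variables} $i:I_0$, $a:A_0$ and $x:L_0$:
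\begin{itemize}
\item computable terms $\B\theta_I(i)$ of $\B I$ over $\theta_I\cdot i$, and $\B\theta_A(a)$ of $\B A$ over $\theta_A\cdot a$;
\item a normal form $\B\theta_B(a,\B b)\in\Nf(\theta_B(a)\cdot b)$, for each computable $\B b$ of $\B B(\B\theta_A(a))$;
\item a value $\B\theta_L(x)$ over $\theta_L(x)$, together with the computable index at which it lies.
\end{itemize}
\end{defi}

This is a strictly positive inductive definition. If $S$ has level $\ell$, it takes place in $\Set_\ell$, because the undecorated data range over $\Set_0$ whatever their level. It is for this reason that $S_0$ carries no decoration. Note also that a probe satisfies \eqref{eq:index} only syntactically. This will suffice because $\langle\B\theta,n\rangle$ can be placed at any computable index over the correct term.

The computable terms of $W_{\B S}(\B i)$ are the values at $\B i$. With this definition, the data $\B k$ above is exactly a computable term of $\B K(\B a)$, so the first two clauses interpret the constructors. The \emph{identity probe} $\B\eta:S\rightsquigarrow\B S$ lies over the identity cast and is given by
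\[
\B\eta_I(i)=\up i,\qquad \B\eta_A(a)=\up a,\qquad \B\eta_B(a,\B b)=\dn\B b,\qquad \B\eta_L(x)=\leaf(\up x).
\]
We put $\up n=\langle\B\eta,n\rangle_{\B i}$, which lies over the correct term by (W1). The map $\dn$ is defined by recursion on values:
\[
\dn\leaf(\B x)=\leaf(\dn\B x),\qquad
\dn\node(\B a,\B k)=\node(\dn\B a,\dn\B k),\qquad
\dn\langle\B\theta,n\rangle_{\B i}=\dn\B\theta\cdot n.
\]
Here $\dn\B k=\lambda(b\mapsto\dn\B k(\up b))$, and $\dn\B\theta$ is the normal form of $\theta$ with components
\[
\dn\B\theta_I(i),\qquad \dn\B\theta_A(a),\qquad \B\theta_B(a,\up b),\qquad \dn\B\theta_L(x).
\]

Next let $\B\varphi:\B S\to\B S'$ be a computable morphism, so that \eqref{eq:index} holds for all computable arguments. Its action is defined by recursion on values:
\begin{gather*}
\B\varphi\cdot\leaf(\B x)=\B\varphi_L(\B x),\qquad
\B\varphi\cdot\node(\B a,\B k)=\node(\B\varphi_A\cdot\B a,\ \B\varphi_*\B k),\qquad
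\B\varphi\cdot\langle\B\theta,n\rangle_{\B i}=\langle\B\varphi\B\theta,n\rangle_{\B\varphi_I\cdot\B i}.
\end{gather*}
Here $(\B\varphi_*\B k)(\B b')=\B\varphi\cdot\B k(\B\varphi_B(\B a)\cdot\B b')$, and $\B\varphi\B\theta$ is the probe over $\varphi\theta$ given by
\begin{align*}
(\B\varphi\B\theta)_I(i)&=\B\varphi_I\cdot\B\theta_I(i), &
(\B\varphi\B\theta)_B(a,\B b')&=\B\theta_B\bigl(a,\ \B\varphi_B(\B\theta_A(a))\cdot\B b'\bigr),\\
(\B\varphi\B\theta)_A(a)&=\B\varphi_A\cdot\B\theta_A(a), &
(\B\varphi\B\theta)_L(x)&=\B\varphi\cdot\B\theta_L(x).
\end{align*}
The recursive calls are on the subvalues $\B k(\B b)$ and $\B\theta_L(x)$. The indices in the node clause are correct by \eqref{eq:index} for $\B\varphi$. The three clauses lie over the correct terms by (W2) and (W1) in $\cF$.

\begin{lem}\label{lem:functor}
This action satisfies (W1) and (W2), and also (Ext) if that rule is assumed.
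\end{lem}

\begin{proof}
Rule (W2) holds by definition. For (W1), the underlying syntactic morphisms are equal, so it remains to show $\B\id\cdot\B w=\B w$ and $(\B\psi\B\varphi)\cdot\B w=\B\psi\cdot(\B\varphi\cdot\B w)$. We use induction on $\B w$.

For a leaf, these equations are the definitions of $\id_L$ and $(\psi\varphi)_L$. For a node, the identity law follows from the induction hypothesis for each $\B k(\B b)$. By the same hypothesis, both sides of the composition law are the node with first component $\B\psi_A\cdot\B\varphi_A\cdot\B a$ and second component
\[
\B b''\mapsto\B\psi\cdot\B\varphi\cdot\B k\bigl(\B\varphi_B(\B a)\cdot\B\psi_B(\B\varphi_A\cdot\B a)\cdot\B b''\bigr).
\]

For $\langle\B\theta,n\rangle_{\B i}$ we need $\B\id\,\B\theta=\B\theta$ and $(\B\psi\B\varphi)\B\theta=\B\psi(\B\varphi\B\theta)$. The underlying casts agree because casts form a category. The $I$- and $A$-components agree by functoriality of the action on computable terms, and the $L$-components agree by the induction hypothesis. The identity does not change the $B$-component. With $\B a=\B\theta_A(a)$, the $B$-component on both sides of the second equation is
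\[
\B\theta_B\bigl(a,\ \B\varphi_B(\B a)\cdot\B\psi_B(\B\varphi_A\cdot\B a)\cdot\B b''\bigr).
\]

Finally, the definition of $\B\varphi\cdot\B w$ uses only the cast of $\varphi$, the binder $\B\varphi_L$, and the actions of the other components on computable terms. Under (Ext), all of these are determined by the $\sim$-class of $\B\varphi$.
\end{proof}

\subsection{Computable eliminators}

Let $\B M,\B m$ be a computable motive and methods over $\B S$. We define a computable term $\ind(\B M,\B m,\B w)$ of $\B M(\B w)$ by recursion on $\B w$. On leaves and nodes we use \eqref{eq:beta}, so those equations hold by definition. Now let $\B w=\langle\B\theta,n\rangle_{\B i}$. In this case $\up$ will be taken at the type $\B M(\B w)$.

If (Fus) is not assumed, we put
\[
\ind(\B M,\B m,\B w)=\up\,\ind\bigl(\dn\B S,\ \dn(\B M,\B m),\ \dn\B\theta\cdot n\bigr).
\]

If (Fus) is assumed, we need a normal form of $(\theta^*M,\theta^*m)$, although $S_0$ is not computable. Let $a:A_0$, $k:K_0(a)$ and $h:H_0(a,k)$ be variables, where $H_0$ is formed from the motive $\theta^*M$. Define
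\begin{equation}\label{eq:push}
\begin{aligned}
\B a^{\B\theta}&=\B\theta_A(a),\\
\B k^{\B\theta}(\B b)&=\langle\B\theta,\ k\,\B\theta_B(a,\B b)\rangle_{\B s(\B a^{\B\theta},\B b)},\\
\B h^{\B\theta}(\B b)&=\up\bigl(h\,\B\theta_B(a,\B b)\bigr)\quad\text{at the type }\B M(\B k^{\B\theta}(\B b)).
\end{aligned}
\end{equation}
The second line is a value because $\theta_I\cdot s_0(a,\theta_B(a)\cdot b)=s(\theta_A\cdot a,b)$ in $\cF$. In the third line, the neutral form has type $M(\theta\cdot k(\theta_B(a)\cdot b))$, as required. So \eqref{eq:push} defines computable arguments for $\B m_N$, lying over $\theta_A\cdot a$, $\theta_*k$ and $\lambda b.\,h(\theta_B(a)\cdot b)$. We obtain a normal form $\mu(\B M,\B m,\B\theta)$ of $(\theta^*M,\theta^*m)$ with components
\begin{equation}\label{eq:mu}
\begin{aligned}
(i,w)&\mapsto\dn\B M\bigl(\langle\B\theta,w\rangle_{\B\theta_I(i)}\bigr),\\
x&\mapsto\dn\,\ind(\B M,\B m,\B\theta_L(x)),\\
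(a,k,h)&\mapsto\dn\B m_N\bigl(\B a^{\B\theta},\B k^{\B\theta},\B h^{\B\theta}\bigr).
\end{aligned}
\end{equation}
Here $i,w,x$ are variables, and the only recursive call is on the subvalue $\B\theta_L(x)$. We put
\[
\ind(\B M,\B m,\B w)=\up\,\ind\bigl(\mu(\B M,\B m,\B\theta),\,n\bigr).
\]
By (Fus) in $\cF$, this lies over the correct term.

\begin{lem}\label{lem:fusion}
If (Fus) is assumed, then for all computable $\B\varphi:\B S\to\B S'$ and all $\B M,\B m$ over $\B S'$,
\[
\ind(\B M,\B m,\B\varphi\cdot\B w)=\ind(\B\varphi^*\B M,\B\varphi^*\B m,\B w).
\]
\end{lem}

\begin{proof}
We use induction on $\B w$. For $\leaf(\B x)$, both sides are $\ind(\B M,\B m,\B\varphi_L(\B x))$. For $\node(\B a,\B k)$, both sides have the form $\B m_N(\B\varphi_A\cdot\B a,\B\varphi_*\B k,\B h')$. With $\B b=\B\varphi_B(\B a)\cdot\B b'$, the value $\B h'(\B b')$ is $\ind(\B M,\B m,\B\varphi\cdot\B k(\B b))$ on the left and $\ind(\B\varphi^*\B M,\B\varphi^*\B m,\B k(\B b))$ on the right. These agree by the induction hypothesis.

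Let $\B w=\langle\B\theta,n\rangle_{\B i}$. Both sides are obtained by $\up$ at the same computable type $\B M(\B\varphi\cdot\B w)$. So it suffices to prove
\[
\mu(\B M,\B m,\B\varphi\B\theta)=\mu(\B\varphi^*\B M,\B\varphi^*\B m,\B\theta).
\]
We compare the three components in \eqref{eq:mu}. The first components agree because
\[
\B\varphi\cdot\langle\B\theta,w\rangle_{\B\theta_I(i)}=\langle\B\varphi\B\theta,w\rangle_{(\B\varphi\B\theta)_I(i)}.
\]
The second components agree by the induction hypothesis for $\B\theta_L(x)$.

For the third, the variables $a,k,h$ have the same types on both sides, since $(\varphi\theta)^*M=\theta^*\varphi^*M$. Let $\B a,\B k,\B h$ be given by \eqref{eq:push} for $\B\theta$ and $\B\varphi^*\B M$, and let $\B a',\B k',\B h'$ be given by \eqref{eq:push} for $\B\varphi\B\theta$ and $\B M$. Then $\B a'=\B\varphi_A\cdot\B a$. Take a computable $\B b'$ and put $\B b=\B\varphi_B(\B a)\cdot\B b'$. By the definition of $\B\varphi\B\theta$ and by \eqref{eq:index} for $\B\varphi$,
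\[
(\B\varphi\B\theta)_B(a,\B b')=\B\theta_B(a,\B b),\qquad
\B s'(\B a',\B b')=\B\varphi_I\cdot\B s(\B a,\B b).
\]
Hence $\B k'(\B b')=\B\varphi\cdot\B k(\B b)$, that is, $\B k'=\B\varphi_*\B k$. It follows that $\B h'(\B b')$ and $\B h(\B b)$ are obtained by $\up$ from the same neutral form, at the same type $\B M(\B\varphi\cdot\B k(\B b))$. So they are equal, and
\[
\B m_N(\B a',\B k',\B h')=(\B\varphi^*\B m)_N(\B a,\B k,\B h).
\]
On both sides $\dn$ is applied to this term at the type $\B M(\node(\B a',\B k'))=\B M(\B\varphi\cdot\node(\B a,\B k))$, which completes the comparison.
\end{proof}

\begin{prop}\label{prop:pred}
The computable types, terms and type morphisms form a predicate on $\cF$.
\end{prop}

\begin{proof}
It remains to treat the declarations, including those for $\Pi(f,g)$ and $\Sigma(f,g)$. We use induction along their order. By Lemma~\ref{lem:ind}(1), the operations and equations derivable from the earlier rules are available for computable data.

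For a declaration (G), we decorate $g(\xi)$ by the function $\B x\mapsto\B e(\B x)$, which validates its equation. For a declaration (E), the underlying morphisms $f,f'$ are equal in $\cF$. Their decorations are the functions $\B x\mapsto\B f\cdot\B x$ and $\B x\mapsto\B f'\cdot\B x$. These are equal because $f\cdot x=f'\cdot x$ is derivable from the earlier rules.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:nf}
For every $\cC$, $\cK$ and specification, with or without (Fus) and (Ext), every type and every term of $\cF$ has exactly one normal form.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:ind}(2) to Proposition~\ref{prop:pred}. A type $A$ has the normal form $\dn\ev A$, and a term $a$ has the normal form $\dn\ev a$. For uniqueness, we prove by simultaneous induction that
\[
N\in\Nf(X)\ \text{ implies }\ \dn\ev X=N,\qquad\qquad
n\in\Ne(a)\ \text{ implies }\ \ev a=\up n,
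\]
where $X$ is a type or a term. For a binder $B$ and a variable $x$ we have $\ev B(\up x)=\ev{B(x)}$. So the induction hypothesis also applies to normal forms of binders, of signatures and of pairs $(M,m)$.

\emph{Routine cases.} The claim for variables is part of Lemma~\ref{lem:ind}. For an application $n\,N\in\Ne(h\,a)$, we have $\ev{h\,a}=(\up n)(\ev a)=\up(n\,\dn\ev a)=\up(n\,N)$. Projections are similar. For the type formers other than $\El$, and for $*$, $\lambda$, pairs, $\code$, $\leaf$ and $\node$, the map $\dn$ rebuilds the constructor from its arguments. For $\El(n)$ and $\mathsf{ne}(n,n')$, the induction hypothesis gives $\ev X=\up n$, and the claim is the definition of $\up$ at a universe. For $u\cdot n$ we have $\ev{u\cdot a}=u\cdot(\id,n)=(u,n)$.

\emph{Casts.} Let $\Phi\cdot n\in\Nf(\theta\cdot w)$, and choose a morphism $\varphi$ representing $\theta$. By the induction hypothesis $\ev w=\langle\B\eta,n\rangle$, so $\ev{\varphi\cdot w}=\langle\B\theta,n\rangle$ with $\B\theta=\ev\varphi\B\eta$. Unfolding the definitions gives
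\begin{align*}
\B\theta_I(i)&=\ev{\varphi_I\cdot i}, & \B\theta_B(a,\up b)&=\dn\ev{\varphi_B(a)\cdot b},\\
\B\theta_A(a)&=\ev{\varphi_A\cdot a}, & \B\theta_L(x)&=\ev{\varphi_L(x)}.
\end{align*}
The induction hypothesis for the components of $\Phi$ then gives $\dn\B\theta=\Phi$, as required.

\emph{Eliminators without (Fus).} For $\ind(\sigma,\mu,\Phi\cdot n)$, the same calculation applies to $\Phi\cdot n$. The induction hypothesis gives $\dn\ev S=\sigma$ and $\dn(\ev M,\ev m)=\mu$. The claim is then the definition of the computable eliminator.

\emph{Eliminators with (Fus).} Let $\ind(\mu,n)\in\Ne(\ind(M,m,w))$. Since $\ev w=\langle\B\eta,n\rangle$, it suffices to show that $\mu(\ev M,\ev m,\B\eta)=\mu$. For the identity probe we have $\langle\B\eta,z\rangle_{\up i}=\up z$ for each variable $z:W_S(i)$. The terms in \eqref{eq:push} are $\up a$, $\up k$ and $\up h$, by the definition of $\up$ at $\Pi$-types. Moreover $\ind(\ev M,\ev m,\leaf(\up x))=\ev{m_L}(\up x)$. Thus \eqref{eq:mu} is $\dn(\ev M,\ev m)$, which is $\mu$ by the induction hypothesis.
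\end{proof}

\begin{cor}\label{cor:inj}
In $\cF$, the formers $1$, $U_\ell$, $\alpha$, $\Pi$, $\Sigma$ and $W$ are injective and pairwise disjoint. They are also disjoint from the types $\El(X)$ for which $X$ has a neutral form. Every closed term of an inductive type is a leaf or a node.
\end{cor}

\begin{proof}
The root of the unique normal form of a type records its former and the arguments of that former. There are no neutral forms in the empty context.
\end{proof}

\section{The word problem}\label{sec:word}

A normal form records types, terms and casts, so Theorem~\ref{thm:nf} does not yet decide equality. We first show that the recorded types and terms are redundant. We then analyse the type morphisms, and conclude with the decision procedure and a comparison of the free models.

The \emph{skeleton} of a normal or neutral form is the finite tree obtained by erasing the recorded data. It retains the names of constructors, the positions of variables, the levels of universes, and the objects and arrows of $\cC$ and $\cK$.

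\begin{lem}\label{lem:skeleton}
Assume (Ext), and fix a context.
\begin{enumerate}
\item Two types whose normal forms have the same skeleton are equal.
\item Two terms of the same type whose normal forms have the same skeleton are equal.
\item Two terms with neutral forms of the same skeleton have the same type and are equal.
\end{enumerate}
Without (Ext), the same holds provided that casts recorded at corresponding positions are equal whenever they have the same context, source and target.
\end{lem}

\begin{proof}
We use simultaneous induction on the skeleton. The components of a telescope are treated from left to right, so the two contexts always agree when a binder is entered. This proves (1), using (3) for $\El(n)$. It also shows that normal forms of signatures with the same skeleton come from equal signatures.

For (2), Corollary~\ref{cor:inj} shows that the two roots record the same type former with the same arguments. The claim then follows componentwise, except for $\Phi\cdot n$. In that case the targets of the two casts agree. By (3) for $n$ and Corollary~\ref{cor:inj}, so do their sources and the terms on which they act. Their morphisms of shapes agree. By (2), so do the binders $[i]\,\theta_I\cdot i$, $[a]\,\theta_A\cdot a$, $[a][b]\,\theta_B(a)\cdot b$ and $\theta_L$, taken in this order. The casts are therefore equal, by (Ext) or by the proviso.

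For (3), a variable is determined by its position. For $n\,N$, the hypothesis for $n$ and Corollary~\ref{cor:inj} identify the functions, their domains and their codomains, and then (2) identifies the arguments. Projections are similar. For $\ind(\mu,n)$, the hypothesis for $n$ identifies the signatures and the terms being eliminated, and then (1) and (2) identify the motives and methods. For $\ind(\sigma,\mu,\Phi\cdot n)$, we identify the signatures using $\sigma$, then the motives and methods, and then argue for $\Phi\cdot n$ as above.
\end{proof}

\subsection{Type morphisms}

In this subsection the specification is $\mathsf J$ or $\mathsf{LE}$. Type morphisms are then not determined by their actions, so they need a separate argument. A \emph{view} of $f:A\to B$ is a presentation of $f$ in one of the following forms:
\begin{itemize}
\item $\Pi(g,h)$, $\Sigma(g,h)$, $W(\varphi)$, or an arrow $u$ of $\cC$;
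\item $\id$, where $A=B$ is a universe, or has a normal form $\El(n)$, or, for $\mathsf J$ only, is $1$;
\item $\const(b)$, for $\mathsf{LE}$ only.
\end{itemize}
Two views are equal if they have the same form and equal components.

\begin{lem}\label{lem:view}
Every type morphism has exactly one view.
\end{lem}

\begin{proof}
We define a predicate in which types and terms have a unique decoration, and the decorations of a morphism are its views. Each of $\Pi(g,h)$, $\Sigma(g,h)$, $W(\varphi)$, $u$ and $\const(b)$ is decorated by its evident view. The identity of $A$ is decorated according to the root of the normal form of $A$: by $\Pi(\id,\id)$, $\Sigma(\id,\id)$, $W(\id)$, an identity of $\cC$, or $\id$. The exception is that for $\mathsf{LE}$ the identity of $1$ is decorated by $\const(*)$.

A composite involving $\const$ is decorated using the first two equations of $\mathsf{LE}$. If neither view is $\const$, then by Corollary~\ref{cor:inj} they have the same form and composable components, and we compose them by the functor law for that form.

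The functor laws and the equations of $\mathsf{LE}$ hold by construction. Associativity and the unit laws hold for views without $\const$ because they hold for the components in $\cF$. If one of the views is $\const$, both sides are $\const$ of the same term. For the unit laws at $1$ in $\mathsf{LE}$, note that every view of a morphism from or to $1$ is of the form $\const(b)$. Equations between types and terms hold trivially.

By Lemma~\ref{lem:ind}, every $f$ has a view $\ev f$. Since $\ev-$ commutes with the operations, any view of $f$ equals $\ev f$.
\end{proof}

Call an expression for a type morphism \emph{reduced} if it is $\id$, $u$ or $\const(b)$, or if it is $\Pi(g,h)$, $\Sigma(g,h)$ or $W(\varphi)$ and all its components that are type morphisms are reduced. Expressions of the first three kinds have height $0$. Each of the others has positive height, greater than that of its components.

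\begin{lem}\label{lem:reduced}
Every type morphism has a reduced expression.
\end{lem}

\begin{proof}
By induction on derivations, it suffices to check closure under substitution and composition. Substitution preserves reduced expressions and their height. For composition we use induction on the sum of the heights. A composite with $\id$ or $\const(b)$ reduces at once. In the remaining cases, Corollary~\ref{cor:inj} shows that the two expressions have the same form, and the functor law reduces their composite to composites of lower height.
\end{proof}

We say that the theory is \emph{effective} if $\cC$ and $\cK$ have decidable sets of codes for their objects and arrows, with computable operations, and the specification is recursively enumerable. Derivable equality is then recursively enumerable. A normal form is a finite tree of derivable judgements subject to derivable equations. So the normal form of a type or term can be found by search, and so can a reduced expression for a type morphism.

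\begin{prop}\label{prop:mor}
Suppose that the theory is effective. Equality of parallel type morphisms is decidable relative to equality of terms. For $\mathsf J$, if no shape in $\cK$ has leaves, it is decidable outright.
\end{prop}

\begin{proof}
Find reduced expressions for the two morphisms. If both are $\id$, they are equal. Otherwise read off their views. For the expression $\id$ this uses the normal form of the source, and the resulting components that are type morphisms are again $\id$.

By Lemma~\ref{lem:view}, the morphisms are equal exactly when their views are. So we compare the forms of the views and the arrows of $\cC$ or $\cK$ in them. We then compare the components from left to right, stopping at the first difference. This order ensures that corresponding components are parallel. Components that are type morphisms are compared recursively, with a smaller sum of heights. The only components that are terms are $b$ in $\const(b)$ and $\varphi_L$ in $W(\varphi)$.
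\end{proof}

The same analysis gives the coherence theorem for structural subtyping.

\begin{cor}
For $\mathsf J$, the category $\cC$ embeds fully faithfully into each fibre of $\cF$. If moreover $\cC$ is a preorder and $\cK$ is discrete without leaves, then any two parallel type morphisms are equal.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{lem:view} for atomic types. For the second, follow the recursion in Proposition~\ref{prop:mor}. Parallel morphisms have views of the same form, and under the hypotheses no comparison can fail.
\end{proof}

\subsection{Decidability and comparison of the free models}

By \emph{type checking} we mean deciding whether a fully annotated expression is well formed and has a given type.

\begin{thm}\label{thm:dec}
Consider an effective theory, with or without (Fus).
\begin{enumerate}
\item If (Ext) is assumed, equality of types and of terms in $\cF$ is decidable, for every specification.
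\item If (Ext) is assumed and the specification is $\mathsf J$, $\mathsf{LE}$ or $\mathsf{Full}$, then equality of type morphisms and type checking are decidable as well.
\item For $\mathsf J$, if no shape in $\cK$ has leaves, the conclusions of (1) and (2) hold without (Ext).
\end{enumerate}
\end{thm}

\begin{proof}
For (1), find the two normal forms and compare their skeletons. Equal types or terms have the same skeleton by Theorem~\ref{thm:nf}, and the converse is Lemma~\ref{lem:skeleton}.

For (2), equality of type morphisms is decidable for $\mathsf J$ and $\mathsf{LE}$ by (1) and Proposition~\ref{prop:mor}. For $\mathsf{Full}$, we have $f=g$ exactly when $f\cdot x=g\cdot x$ for a fresh variable $x$. Type checking proceeds by recursion on the expression. Up to conversion, its head determines the last rule. The premises of that rule are judgements about subexpressions, and equations between expressions already known to be well formed.

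For (3), we compare the skeletons as in (1), and then traverse the two normal forms in the order used in the proof of Lemma~\ref{lem:skeleton}. Whenever we reach a pair of casts, that proof shows that they have the same context, source and target. We compare their components using the second part of Proposition~\ref{prop:mor}, which does not need equality of terms. If some pair differs, the normal forms differ. Otherwise the lemma shows that the types or terms are equal. Type checking follows as in (2).
\end{proof}

Our last result says that the specification affects which terms exist, but not which of them are equal.

\begin{thm}\label{thm:embed}
Assume (Ext), and let $\cF_{\mathsf{Full}}$ be the free model for $\mathsf{Full}$ with the same $\cC$, $\cK$ and optional rules. For every specification, there is a canonical morphism $\cF\to\cF_{\mathsf{Full}}$. It is injective on the types in each context and on the terms of each type.
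\end{thm}

\begin{proof}
A model of $\mathsf{Full}$ is a model of every specification. Indeed, we interpret an operation declared by (G) as $\mathsf{fun}(e)$, and the equations declared by (E) hold because morphisms are determined by their actions. Initiality gives the morphism. Since it preserves all operations, it sends normal forms to normal forms with the same skeleton. By Theorem~\ref{thm:nf} for $\cF_{\mathsf{Full}}$, two types or terms with the same image have the same skeleton. They are then equal by Lemma~\ref{lem:skeleton}.
\end{proof}

\begin{rem}
The morphism for $\mathsf J$ factors through the free model for $\mathsf{LE}$. So passing from the Jacobs to the Lawvere-Ehrhard theory identifies no types or terms. It does create new ones, in contrast with the construction of \cite{DEG26}, which leaves the base category unchanged. For example, let $\cC$ be discrete on $\alpha$ and $\beta$, and consider variables $l:\List(\alpha)$ and $b:\beta$. The normal form of $\List(\const(b))\cdot l$ contains a cast from lists of $\alpha$ to lists of $\beta$. By Lemma~\ref{lem:view}, no such cast exists for $\mathsf J$.
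\end{rem}

\section{Conclusions}\label{sec:concl}

We have described by normal forms the free split comprehension categories with functorial type formers, and solved their word problem in the Jacobs, Lawvere-Ehrhard and full cases. Every inductive family can be made a strict functor of its signature and a strict monad in its leaves, with a natural eliminator, while type checking remains decidable. For split models, the specification $\mathsf{LE}$ also provides the syntax for Lawvere-Ehrhard comprehension categories asked for in \cite{DEG26}, and it leaves the rules of the type formers unchanged.

\subsubsection*{Related work}
Allais, McBride and Boutillier \cite{AMB13} decide the functor, monoid and fusion laws for lists in the simply typed $\lambda$-calculus. Two ideas that we use are theirs: expanding a neutral list by the identity laws, and storing a stuck function as a semantic function on neutral arguments. Our probes extend their stuck lists to dependent, indexed and infinitely branching signatures. The gluing framework that we use follows Coquand \cite{Coq19} and Bocquet, Kaposi and Sattler \cite{BKS23}.

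Laurent, Lennon-Bertrand and Maillard \cite{LLM24} formulate definitional functor laws for products, sums, lists, coproducts, $W$-types and identity types. They mechanize normalization and decidability for a fragment whose only parametrized inductive type is that of lists, and they leave a general inductive scheme out of scope. The analogue of their theory here is $\mathsf{Full}$ with $\cK$ discrete and without leaves. The connection between functor laws and coherence of subtyping goes back to Luo and Adams \cite{LA08}.

The type theory AdapTT of Adjedj et al.\ \cite{ALBM26} corresponds to $\mathsf J$, with $\cK$ discrete and without leaves, and with neither optional rule. Theorems~\ref{thm:nf} and~\ref{thm:dec}(3) confirm their conjecture in this form. There are two differences from their setting. Our inductive types are determined by their signatures, whereas theirs are families over a context of parameters. Also, we do not treat their two-dimensional extension with type variables. Functorial type formers in comprehension categories are studied by Coraglia and Emmenegger \cite{CE24} and by Najmaei et al.\ \cite{NWAN26}; the latter also consider non-split models.

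\subsubsection*{Future work}
Our morphisms of signatures send nodes to nodes. Allowing a node to be sent to a tree would cover multiplication and the list monad, and would require probes that bind leaves. Nested, inductive-inductive and coinductive types are also not covered. Finally, our decision procedure finds normal forms by search. The computability predicate suggests a direct algorithm by evaluation, which remains to be implemented.

\appendix
\section{Proof of the induction principle of Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
Let $\cB$ be the base category of $\cF$. From the predicate we build a comprehension category $\mathcal G$ with a strict morphism to $\cF$.

A context of $\mathcal G$ is a context $\Gamma$ of $\cF$ with an internal family $Q(\gamma)$, valued in some $\Set_\ell$ and indexed by the presheaf $\cB(-,\Gamma)$ on $\cR$. A substitution $(\Delta,Q')\to(\Gamma,Q)$ is an arrow $\sigma:\Delta\to\Gamma$ with internal functions $Q'(\delta)\to Q(\sigma\delta)$. A type in $(\Gamma,Q)$ is a type $A$ in $\Gamma$ with an internal function giving a decoration $\B A(\gamma,q)$ of $A[\gamma]$ for each $q\in Q(\gamma)$. Terms and type morphisms are defined in the same way. Substitution acts by precomposition, so it is strictly functorial. The extended context is $\Gamma.A$ with the family
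\[
(\gamma,a)\ \mapsto\ \{(q,d)\mid q\in Q(\gamma)\text{ and $d$ is a decoration of $a$ at }\B A(\gamma,q)\}.
\]
A binder of $\mathcal G$ thus gives a decorated binder at each $(\gamma,q)$. We define the operations of $\mathcal G$ pointwise. They commute with substitution, and their equations hold pointwise. So $\mathcal G$ is a model of all the rules for which the predicate is given.

For (1), let $Q$ be the family corresponding to the inclusion $\cR(-,\Gamma)\to\cB(-,\Gamma)$. By the Yoneda lemma, the types, terms, type morphisms and binders of $\mathcal G$ in $(\Gamma,Q)$ are exactly the decorated ones at stage $\Gamma$. Derivable operations and equations are valid in the model $\mathcal G$, and hence for decorated data.

For (2), initiality gives a strict section $z:\cF\to\mathcal G$. Write $z\Gamma=(\Gamma,Q_\Gamma)$. By induction on $\Gamma$, we define $q_\Gamma(\rho)\in Q_\Gamma(\rho)$ for each renaming $\rho:\Delta\to\Gamma$, naturally in $\Delta$. For the empty context there is a unique choice, and we put
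\[
q_{\Gamma.A}(\rho,x)=(q_\Gamma(\rho),\ \up x),
\]
with $\up$ taken at the decorated type $(zA)(\rho,q_\Gamma(\rho))$.

Since $z$ is strict, it sends weakenings and variables to projections. So $z$ of a variable, evaluated at $q_\Delta(\rho')$, is $\up$ of its image under $\rho'$. By induction on $\Gamma$, it follows that $z\rho$ sends $q_\Delta(\rho')$ to $q_\Gamma(\rho\rho')$ for every renaming $\rho:\Delta\to\Gamma$.

For $X$ in context $\Gamma$, define $\ev X=(zX)(\id,q_\Gamma(\id))$. For a binder, use the same formula with the bound variables left as arguments. By the previous paragraph, $\ev-$ is natural in renamings and $\ev x=\up x$. It commutes with the operations and with the substitution of a term into a binder because $z$ does.
\end{proof}

\end{document}
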